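\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sub}{\subseteq}
\newcommand{\set}[2]{\{#1\mid #2\}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Nullstellensatz for commutative semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Nullstellensatz for commutative semifields, assuming neither idempotence nor cancellativity of addition. An equation follows from finitely many others in every commutative parasemifield if and only if it does so in an explicit family of parasemifields, each made of a copy of $\Z$ and a finite-dimensional local algebra. Consequently, the word problem and the universal theory of commutative semifields are decidable. We also prove Zariski's lemma over an arbitrary base parasemifield, and we classify the parasemifields that are finitely generated as semirings over the positive cone of a subfield of $\R$. The proofs rest on a description of all commutative parasemifields in terms of rings and lattice-ordered groups.
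\end{abstract}

\maketitle

\section{Introduction}

Hilbert's Nullstellensatz consists of two statements. The first, Zariski's lemma, says that a field which is finitely generated as an algebra over a field $k$ has finite degree over $k$. Its arithmetic form is the folklore theorem that a field which is finitely generated as a ring is finite. The second statement says that such small objects suffice for testing equations. In the version that keeps track of nilpotents, a polynomial lies in an ideal $I$ of $k[x_1,\dots,x_n]$ if and only if it vanishes at all zeros of $I$ in finite-dimensional local $k$-algebras.

Kala and Korbel\'a\v{r} \cite{KK} found the counterpart of the folklore theorem for semifields. Here we prove counterparts of both halves of the Nullstellensatz. All structures in this paper are commutative.

\begin{definition}
A \emph{semiring} is a non-empty set with associative and commutative operations $+$ and $\cdot$ satisfying the distributive law. It is a \emph{parasemifield} if it is a group under multiplication. By a \emph{semifield} we mean a semiring with an additively neutral, multiplicatively absorbing element $0$ whose other elements form a multiplicative group. Thus a semifield is either a field or a parasemifield with a zero adjoined.

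Throughout, $k$ is a subfield of $\R$ and $k^+$ is the parasemifield of its positive elements. A \emph{$k^+$-parasemifield} is a parasemifield $P$ with a homomorphism $k^+\to P$. Every parasemifield is a $\Q^+$-parasemifield in a unique way. A homomorphism of parasemifields $K\to P$ is \emph{of finite type} if $P$ is generated as a semiring by the image of $K$ and finitely many further elements.
\end{definition}

Semifields take the place of fields in tropical geometry and in algebraic geometry over $\N$ (see, e.g., \cite{GKMX}). They are also the point at which the classification of ideal-simple semirings by El Bashir, Hurt, Jan\v{c}a\v{r}\'ik and Kepka \cite{BHJK} stops. Two extreme cases belong to classical theories: additively idempotent parasemifields are the same as lattice-ordered groups ($\ell$-groups), and additively cancellative ones embed in rings. In general the two kinds of behaviour are intertwined, as in the following examples.

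\begin{definition}\label{fat}
Let $B$ be a finite-dimensional local $k$-algebra with a chosen $k$-embedding of its residue field in $\R$. Let $B^+$ be the group of elements with positive residue, and let $t\in B$ be nilpotent. The \emph{fat point} $W(B,t)$ is the group $\Z\times B^+$ with the addition
$$(i,a)+(j,b)=(i,\ a+t^{j-i}b)\qquad\text{for } i\le j .$$
We also allow $B=B^+=\{0\}$, which gives the tropical parasemifield $(\Z,\min,+)$.
\end{definition}

One may think of $(i,a)$ as a Laurent series $t^ia$ known to a finite relative precision.

A \emph{positive polynomial} is a non-zero polynomial $p=\sum c_mx^m$ in $x_1,\dots,x_n$ whose non-zero coefficients lie in $k^+$. Every expression built by addition, multiplication and division is a quotient of two positive polynomials, so it suffices to consider equations between these. For $w\in\Z^n$ put
$$\ord_w p=\min_{m\in\supp p}w\cdot m,\qquad p^w(t,y)=t^{-\ord_wp}\,p(t^{w_1}y_1,\dots,t^{w_n}y_n)\in k[t,y].$$
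Our main result is the following.

\begin{theorem}\label{main}
Let $f_1,g_1,\dots,f_r,g_r,f,g$ be positive polynomials, and consider the system
\begin{equation}\label{system}
f_1=g_1,\quad\dots,\quad f_r=g_r .
\end{equation}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] Every solution of \eqref{system} in a $k^+$-parasemifield satisfies $f=g$.
\item[(b)] For some positive polynomial $h$, the pair $(hf,hg)$ lies in the congruence generated by the pairs $(f_i,g_i)$ on the semiring of positive polynomials.
\item[(c)] Every solution of \eqref{system} in a fat point satisfies $f=g$.
\item[(d)] Whenever $w\in\Z^n$ satisfies $\ord_wf_i=\ord_wg_i$ for all $i$, we have $\ord_wf=\ord_wg$ and, for every $a\in(\R^+)^n$,
$$f^w-g^w\in\big(f_1^w-g_1^w,\dots,f_r^w-g_r^w\big)\,\R[[t,y_1-a_1,\dots,y_n-a_n]].$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{decidable}
Every finitely presented parasemifield embeds in a direct product of fat points over $\Q$. The word problem for finitely presented parasemifields is uniformly decidable, and so are the universal theories of parasemifields and of semifields.
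\end{corollary}

Commutativity matters here, since the word problem is undecidable for non-commutative $\ell$-groups \cite{GG} and for skew fields \cite{Mac}.

For the other half of the Nullstellensatz, we attach to every parasemifield $P$ an $\ell$-group $T(P)$ and a ring $A(P)$, and we show how $P$ is glued from them (Theorem \ref{structure}). Zariski's lemma then reads as follows.

\begin{theorem}\label{weak}
(a) If $K\to P$ is of finite type, then $T(K)\to T(P)$ and $A(K)\to A(P)$ induce maps of prime spectra with finite fibres. The extensions of value groups are finitely generated, and the extensions of residue fields are finite.

(b) A $k^+$-parasemifield $P$ is of finite type over $k^+$ if and only if $T(P)$ is a finitely generated group and $A(P)$ is a finite-dimensional $k$-algebra. These parasemifields are exactly the ones in Definition \ref{list}.
\end{theorem}

In particular, fat points are of finite type, so the two halves fit together as they do for rings. The theorem of \cite{KK} says that $A(P)=0$ if $P$ is finitely generated as a semiring with no coefficients.

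\medskip

Let us turn to earlier work. For additively idempotent parasemifields, the analogue of Theorem \ref{main} is the duality of Baker and Beynon \cite{Baker,Beynon}. For tropical polynomials it is the Nullstellensatz of Bertram and Easton \cite{BE} and of Jo\'o and Mincheva \cite{JM}. A Nullstellensatz for complex points of cancellative semirings is given in \cite{DMRSSZ}. Without idempotence, the closest results known to us are the Vergleichsstellens\"atze of Fritz \cite{Fritz}. They concern preorders, and they produce a multiplier as in (b) from strict inequalities at real and tropical points and for derivations, under growth hypotheses. Theorem \ref{main} is an exact criterion for equations and has no such hypotheses. The price is that nilpotents of every order must be used (Remark \ref{examples}). Testing a weight together with a positive point goes back to Handelman \cite{Handelman}. It was used for linear equations over polynomial semirings by Einsiedler, Mouat and Tuncel \cite{EMT} and by Dong \cite{Dong}. The fact that every parasemifield is an extension of a cancellative one by an idempotent one can be found in Vechtomov and Cheraneva \cite{VC}. The subsemiring of bounded elements and its Grothendieck ring are the main tools of \cite{KK}.

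One point in the literature needs correction. The proof in \cite{KK} relies on a classification from \cite{Kala}, quoted as \cite[Theorem 3.5]{KK}, according to which every additively idempotent parasemifield that is finitely generated as a semiring is built from copies of $\Z$ along a rooted forest. This statement omits the totally ordered group $\Z+\Z\sqrt2\sub\R$, which is archimedean of rank two and is generated as a semiring by $\pm1,\pm\sqrt2$. The monoid associated to these generators spans an irrational cone, so \cite[Theorem 3.8]{KK} fails for this example as well. The remedy is to allow arbitrary finitely generated subgroups of $\R$ at the vertices. The main theorem of \cite{KK} and its final corollary are true, and we obtain them independently in Corollary \ref{KKthm} and Proposition \ref{forest}.

The idea of the proof of Theorem \ref{main} is as follows. An equation that fails in $P$ fails either in $T(P)$ or in a localization of $A(P)$ at a real point. Such a point orders the monomials, and the failure becomes a failure of ideal membership in a polynomial ring over a valuation ring. This valuation ring need not be Noetherian and may have higher rank. A degree bound of Aschenbrenner \cite{Asch} turns the question into a finite linear system, and this allows us to replace the order by an integral weight.

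Section \ref{s2} contains the structure theorem. Sections \ref{s3} and \ref{s4} prove the two parts of Theorem \ref{weak}, and Section \ref{s5} proves Theorem \ref{main} and Corollary \ref{decidable}. We do not estimate the complexity of the decision procedure, and over bases other than $k^+$ we do not go beyond Theorem \ref{weak}(a).

\section{Every parasemifield is glued from an $\ell$-group and a ring}\label{s2}

We write $\ell$-groups additively and regard them as parasemifields with addition $\wedge$ and multiplication $+$. Standard facts on $\ell$-groups can be found in \cite{AF}.

Let $P$ be a parasemifield. Write $x\preccurlyeq y$ if $x+z=ny$ for some $z\in P$ and $n\in\N$. This preorder is preserved by multiplication, and $x+y$ is a least upper bound of $x$ and $y$. Identifying equivalent elements and reversing the order, we get an $\ell$-group $T=T(P)$ and a surjection $v:P\to T$ with
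$$v(xy)=v(x)+v(y),\qquad v(x+y)=v(x)\wedge v(y),$$
such that $v(x)\geq v(y)$ if and only if $x\preccurlyeq y$. Every homomorphism from $P$ to an additively idempotent parasemifield factors through $v$. Put
$$Q=\set{x\in P}{v(x)\geq0},\qquad U=\set{x\in P}{v(x)=0}.$$
Then $Q$ is a semiring, $U$ is a parasemifield containing the image of $\Q^+$, and $U+Q\sub U$. Every summand of an element of $Q$ lies in $Q$.

Let $A=A(P)$ be the Grothendieck ring of $Q$ and let $\alpha:Q\to A$ be the natural homomorphism. Thus $A=\alpha(Q)-\alpha(Q)$, and $\alpha(x)=\alpha(y)$ if and only if $x+z=y+z$ for some $z\in Q$. The ring $A$ is a $\Q$-algebra, possibly zero. Both $T(P)$ and $A(P)$ are functorial in $P$.

Let $X=X(P)$ be the set of unital ring homomorphisms $A\to\R$ that are non-negative on $\alpha(Q)$, with the topology of pointwise convergence. Put
$$A^+=\set{a\in A}{\sigma(a)>0\text{ for all }\sigma\in X}.$$
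If $P$ is a $k^+$-parasemifield, then $k^+$ maps into $U$, the ring $A$ is a $k$-algebra, and all $\sigma\in X$ are $k$-linear.

We use the theorem of Krivine, Kadison and Dubois.

\begin{theorem}[{\cite[Theorem 5.4.4]{Marshall}}]\label{KD}
Let $C$ be a subsemiring of a $\Q$-algebra $A$ that contains the non-negative rationals. Assume that for every $a\in A$ there is $n\in\N$ with $n-a\in C$. Then the set of homomorphisms $A\to\R$ that are non-negative on $C$ is compact, and every element of $A$ at which they are all positive lies in $C$.
\end{theorem}

\begin{lemma}\label{units}
The space $X$ is compact, and the following hold.
\begin{enumerate}
\item[(i)] The map $\alpha$ restricts to an isomorphism $U\to A^+$.
\item[(ii)] Every maximal ideal of $A$ is the kernel of some $\sigma\in X$.
\item[(iii)] We have $A=0$ if and only if $P$ is additively idempotent.
\end{enumerate}
\end{lemma}
\begin{proof}
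Theorem \ref{KD} applies to $C=\alpha(Q)\cup\{0\}$. Indeed, if $x,y\in Q$ and $x+z=n$, then $z\in Q$ and $n-(\alpha(x)-\alpha(y))=\alpha(z+y)$. In particular, $X$ is compact.

(i) Elements of $\alpha(U)$ are invertible and non-negative on $X$, so they lie in $A^+$. Conversely, if $a\in A^+$, then $a-q\in A^+$ for some $q\in\Q^+$. Hence $a\in q+C\sub\alpha(U)$.

Now let $u+z=u'+z$ with $u,u'\in U$ and $z\in Q$. By induction $nu+z=nu'+z$ for all $n\in\N$, that is,
$$\frac u2+\frac z{2n}=\frac{u'}2+\frac z{2n}.$$
Since $z\preccurlyeq u$, for large $n$ there is $c$ with $z/(2n)+c=u/2$. Adding $c$ gives $u=(u+u')/2$. By symmetry $u'=(u+u')/2$, so $u=u'$.

(ii) Suppose that an ideal lies in the kernel of no $\sigma\in X$. By compactness, it contains a sum of squares that belongs to $A^+$. This element is invertible by (i).

(iii) If $A=0$, then $U$ is trivial by (i), and so $1+1=1$. The converse is clear.
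\end{proof}

From now on we identify $U$ with $A^+$. The next definition is modelled on that of a logarithmic structure \cite{Kato}.

\begin{definition}
A \emph{gluing datum} consists of
\begin{itemize}
\item a $\Q$-algebra $A$ and a compact set $X$ of homomorphisms $A\to\R$, such that the set $A^+$ of elements positive on $X$ consists of units;
\item an $\ell$-group $T$ and an extension of abelian groups $1\to A^+\to G\xrightarrow{v}T\to0$;
\item a multiplicative map $\alpha:v^{-1}(T_{\geq0})\to A$ that is the identity on $A^+$ and satisfies $\alpha(x)+\alpha(y)\in A^+$ whenever $v(x)\wedge v(y)=0$.
\end{itemize}
\end{definition}

\begin{theorem}\label{structure}
For every gluing datum, the formula
\begin{equation}\label{add}
x+y=z\cdot\big(\alpha(x/z)+\alpha(y/z)\big),\qquad\text{where } v(z)=v(x)\wedge v(y),
\end{equation}
makes $G$ a parasemifield with $T(G)=T$, $A(G)=A$ and $X(G)=X$. Every parasemifield arises in this way from a datum that is unique up to isomorphism.
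\end{theorem}
\begin{proof}
By Lemma \ref{units}, a parasemifield gives a datum, and its addition satisfies \eqref{add}.

Conversely, let a datum be given. The element $z$ in \eqref{add} is unique up to a factor from $A^+$, so the sum is well defined. It is commutative and distributive, and $v(x+y)=v(x)\wedge v(y)$. Whenever $v(z')\le v(x)\wedge v(y)$, multiplicativity gives
$$\alpha\big((x+y)/z'\big)=\alpha(x/z')+\alpha(y/z').$$
Therefore both bracketings of $x_1+x_2+x_3$ equal $z\sum_i\alpha(x_i/z)$, where $v(z)=\bigwedge_i v(x_i)$. So $G$ is a parasemifield, and $\alpha$ is additive.

It remains to recover the datum from $G$. If $x\preccurlyeq1$, then $v(x)\geq0$. If $v(x)\geq0$, then $u=n-\alpha(x)$ lies in $A^+$ for large $n$, and $x+u=n$. Hence $T(G)=T$, $Q=v^{-1}(T_{\geq 0})$ and $U=A^+$.

The Grothendieck ring of $A^+$ is $A^+-A^+=A$. It maps onto $A(G)$, because $1+x\in U$ for every $x\in Q$. The homomorphism $A(G)\to A$ induced by $\alpha$ is a left inverse of this map. So $A(G)=A$.

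For $x\in Q$ and $q\in\Q^+$ we have $\alpha(x)+q\in A^+$, and thus $X\sub X(G)$. If $\tau:A\to\R$ is a homomorphism outside $X$, then the Stone--Weierstrass theorem on $X\cup\{\tau\}$ provides $a\in A^+$ with $\tau(a)<0$. Hence $X(G)=X$.
\end{proof}

\section{Valuations and Zariski's lemma}\label{s3}

A \emph{valuation} of a parasemifield $P$ is a homomorphism $\pi$ of $P$ onto a totally ordered group, possibly zero. So $\pi(xy)=\pi(x)+\pi(y)$ and $\pi(x+y)=\min(\pi(x),\pi(y))$. Valuations that differ by an isomorphism of ordered groups are identified. They factor through $T$ and constitute the prime spectrum of $T$. They separate the elements of $T$, because an abelian $\ell$-group is a subdirect product of totally ordered groups.

For a valuation $\pi$ put
$$O_\pi=\set{y\in P}{\pi(y)\geq0},\qquad D_\pi=\set{d\in Q}{\pi(d)=0}.$$
If $y\in O_\pi$, then $d=(1+y)^{-1}\in D_\pi$ and $yd\in Q$. Thus $O_\pi=QD_\pi^{-1}$, and $\alpha$ extends to a homomorphism $O_\pi\to\alpha(D_\pi)^{-1}A$ whose image generates this ring as an additive group. Let $R_\pi$ be the quotient of $\alpha(D_\pi)^{-1}A$ by the ideal generated by the images of all $y$ with $\pi(y)>0$.

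\begin{lemma}\label{local}
For every prime ideal $\p$ of $A$ there is a unique valuation $\pi=\pi_\p$ with
\begin{equation}\label{O}
O_\pi=\set{y\in P}{\alpha\big((1+y)^{-1}\big)\notin\p}.
\end{equation}
The map $\alpha$ extends to a homomorphism $\alpha_\p:O_\pi\to A_\p$, and $\alpha_\p(y)$ is a unit if and only if $\pi(y)=0$. In that case $\sigma(\alpha_\p(y))>0$ for every $\sigma\in X$ with kernel $\p$. For a given valuation $\pi$, the primes $\p$ with $\pi_\p=\pi$ are exactly those that come from $R_\pi$.
\end{lemma}
\begin{proof}
Put $D=\set{d\in Q}{\alpha(d)\notin\p}$ and $O=QD^{-1}$. Then $O$ is a semiring containing $Q$. If $y=x/d$ with $x\in Q$ and $d\in D$, then $d=(d+x)(1+y)^{-1}$, so $(1+y)^{-1}\in D$. Conversely, $(1+y)^{-1}\in D$ implies $y\in O$. Hence $O$ is the right-hand side of \eqref{O}.

Since $(1+y)^{-1}+(1+y^{-1})^{-1}=1$, one of $y,y^{-1}$ lies in $O$. So $O$ defines a total order on the group $P/O^\times$. Let $\pi$ be the quotient map. If $y/x\in O$, then $(x+y)/x\in O$ and $x/(x+y)\in Q$, whence $\pi(x+y)=\pi(x)$. Thus $\pi$ is a valuation, and it is determined by $O_\pi=O$.

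An element $d\in Q$ is invertible in $O$ if and only if $dx\in D$ for some $x\in Q$, that is, if and only if $d\in D$. So $D=D_\pi$, which gives the assertions on $\alpha_\p$. Finally, $\p$ comes from $R_{\pi'}$ if and only if $D=D_{\pi'}$, and this means $O=O_{\pi'}$.
\end{proof}

Let now $K\to P$ be of finite type, with generators $\xi_1,\dots,\xi_n$. We have a group homomorphism
$$e:K\times\Z^n\to P,\qquad (c,m)\mapsto c\,\xi^m .$$
Its values will be called \emph{monomials}, and every element of $P$ is a sum of monomials. If $\pi$ is a valuation of $P$ with restriction $\pi_0$ to $K$, then $\ker(\pi e)\cap K=\ker\pi_0$, and the quotient $\ker(\pi e)/\ker\pi_0$ embeds in $\Z^n$. Therefore
\begin{equation}\label{fgker}
\ker(\pi e)\text{ is generated by $\ker\pi_0$ and finitely many other elements.}
\end{equation}

\begin{lemma}\label{fgring}
In this situation, $R_\pi$ is a finitely generated algebra over $R_{\pi_0}$. If $P$ is finitely generated as a semiring, then $R_\pi$ is a finitely generated ring.
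\end{lemma}
\begin{proof}
An element of $O_\pi$ is a sum of monomials from $O_\pi$, and monomials of positive value vanish in $R_\pi$. So $R_\pi$ is additively generated by the image of the group $\ker(\pi e)$. The first claim follows from \eqref{fgker}. For the second, we omit $K$, so that $\ker(\pi e)$ is a subgroup of $\Z^n$.
\end{proof}

\begin{corollary}[\cite{KK}]\label{KKthm}
A parasemifield that is finitely generated as a semiring is additively idempotent.
\end{corollary}
\begin{proof}
Every $R_\pi$ is both a finitely generated ring and a $\Q$-algebra. Its residue fields at maximal ideals would be finite, so $R_\pi=0$. By Lemma \ref{local}, the ring $A$ has no prime ideals. Now use Lemma \ref{units}(iii).
\end{proof}

The following is the precise form of Theorem \ref{weak}(a).

\begin{theorem}\label{zariski}
Let $K\to P$ be of finite type.
\begin{enumerate}
\item[(i)] Every valuation $\pi_0$ of $K$ is the restriction of only finitely many valuations $\pi$ of $P$, and each group $\pi(P)/\pi(K)$ is finitely generated.
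\item[(ii)] Only finitely many primes of $A(P)$ lie over a given prime $\p_0$ of $A(K)$, and their residue fields are finite extensions of the residue field of $\p_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The value of an element of $P$ is the value of one of its monomials. So $\pi(P)/\pi(K)$ is generated by $n$ elements.

Suppose that $\pi_1,\pi_2,\dots$ are distinct valuations restricting to $\pi_0$. Their ultraproduct along a non-principal ultrafilter defines a valuation $\pi$, which also restricts to $\pi_0$. By \eqref{fgker}, there are infinitely many $j$ with $\ker(\pi e)\sub\ker(\pi_je)$.

Fix such a $j$, and let $y\in P$ satisfy $\pi(y)\geq0$. The element $d=(1+y)^{-1}$ has $\pi(d)=0$. If we write $d$ as a sum of monomials, one of them has $\pi$-value $0$, and hence $\pi_j$-value $0$. Therefore $\pi_j(d)\le0$, which means that $\pi_j(y)\geq0$.

We have shown that $\pi_j$ is the composition of $\pi$ with the quotient map by a convex subgroup $C_j$ of $\pi(P)$. As $C_j\cap\pi(K)=0$, the group $C_j$ has rank at most $n$. Convex subgroups form a chain with torsion-free quotients, so distinct groups $C_j$ have distinct ranks. This is a contradiction.

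(ii) Let $\kappa$ be the residue field of $\p_0$ and let $\pi_0=\pi_{\p_0}$. By \eqref{O}, if $\p$ lies over $\p_0$, then $\pi_\p$ restricts to $\pi_0$. In view of (i) and Lemma \ref{local}, it suffices to show that $R=R_\pi\otimes_{R_{\pi_0}}\kappa$ is finite-dimensional over $\kappa$ for every $\pi$ restricting to $\pi_0$.

The algebra $R$ is finitely generated by Lemma \ref{fgring}. Let $R'$ be a quotient domain of $R$, and let $c\in R'$ be the image of an element of $A(P)$. By Lemma \ref{units}(i), the element $c^2+q$ is invertible for every $q\in\Q^+$. If $c$ were transcendental over $\kappa$, then the dominant morphism $\operatorname{Spec}R'\to\operatorname{Spec}\kappa[c^2]$ would miss infinitely many points, contrary to Chevalley's theorem. So all such $c$ are algebraic over $\kappa$. Since $R'$ is generated over $\kappa$ by quotients of such elements, it is algebraic too. Hence $R$ has Krull dimension at most zero, and it is finite-dimensional.
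\end{proof}

We close the section with notation that will be used twice. Let $P$ be a $k^+$-parasemifield, let $\xi\in P^n$ be any tuple, let $\sigma\in X$, and put $\p=\ker\sigma$. Define
\begin{equation}\label{notation}
\omega(m)=\pi_\p(\xi^m)\ \ (m\in\Z^n),\qquad \Lambda=\ker\omega,\qquad V=\set{m\in\Z^n}{\omega(m)\geq0}.
\end{equation}
Since $\Z^n/\Lambda$ is free, we can write $\Z^n=\Lambda\oplus\Gamma$. The group $\Gamma$ is totally ordered by means of $\omega$, and $V=\Lambda\oplus\Gamma_{\geq0}$. On the monoid algebra $k[V]$ we have the $k$-algebra homomorphisms
$$\psi:k[V]\to A_\p,\quad x^m\mapsto\alpha_\p(\xi^m),\qquad\text{and}\qquad \chi=\sigma\psi:k[V]\to\R .$$
By Lemma \ref{local}, $\chi(x^m)>0$ for $m\in\Lambda$, and $\chi(x^m)=0$ for $m\in V\setminus\Lambda$. Moreover, $\psi(H)$ is a unit whenever $\chi(H)\neq0$.

\section{The parasemifields of finite type over $k^+$}\label{s4}

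We start with the additively idempotent case.

\begin{definition}
Take a finite rooted forest and attach a non-zero finitely generated subgroup $H_s$ of $\R$ to each vertex $s$. Declare an element of $\bigoplus_sH_s$ to be non-negative if, on every path starting at a root, its first non-zero coordinate (if there is one) is positive. We call the resulting $\ell$-group a \emph{forest group}.
\end{definition}

Equivalently, forest groups are obtained from $0$ by forming finite direct products and lexicographic products $H\times_{\mathrm{lex}}T$, where $H\sub\R$ is finitely generated. The second half of the next proof is an instance of Conrad's analysis of $\ell$-groups with finitely many disjoint elements \cite{Conrad}.

\begin{proposition}\label{forest}
An abelian $\ell$-group $T$ is finitely generated as a semiring if and only if it is finitely generated as a group, and this happens if and only if it is a forest group.
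\end{proposition}
\begin{proof}
Forest groups are finitely generated as groups, and hence as semirings. Conversely, let $T$ be finitely generated as a semiring. Theorem \ref{zariski}(i), with $K$ trivial, shows that $T$ has finitely many valuations and that their value groups are finitely generated. So $T$ embeds in a finitely generated group.

We show by induction on the rank that $T\neq0$ is a forest group. Recall that the kernels of the non-zero valuations are the proper prime $\ell$-ideals, and that the $\ell$-ideals containing a prime one form a chain. Let $C$ be a maximal $\ell$-ideal. Then $T/C$ is a subgroup of $\R$ by H\"older's theorem.

If $C$ is the only maximal $\ell$-ideal, then it contains every proper prime. An element with positive image in $T/C$ is then positive under every non-zero valuation, and hence in $T$. As $T/C$ is free, $T\cong(T/C)\times_{\mathrm{lex}}C$.

Otherwise, let $I$ be the intersection of the proper primes contained in $C$, and let $J$ be the intersection of the remaining ones. Then $I\cap J=0$. A prime that contains a finite intersection of $\ell$-ideals contains one of them. Hence $C$ is the only maximal $\ell$-ideal containing $I$, and $C$ does not contain $J$. It follows that $I$ and $J$ are non-zero and that $T=I\times J$. In both cases the induction hypothesis applies.
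\end{proof}

Let $\Gamma$ be a totally ordered group and let $t$ be a nilpotent element of a ring. We define $t^\gamma$ for $\gamma\geq0$ as follows. Put $t^0=1$. If $\Gamma$ has a least positive element $\varepsilon$, put $t^{n\varepsilon}=t^n$. For all other $\gamma>0$ put $t^\gamma=0$. Then $t^{\gamma+\gamma'}=t^\gamma t^{\gamma'}$.

\begin{definition}\label{list}
Let $T$ be a forest group. For $j=1,\dots,s$, where $s\geq0$, choose
\begin{itemize}
\item a valuation $\pi_j:T\to\Gamma_j$,
\item a finite-dimensional local $k$-algebra $B_j$ and a nilpotent element $t_j\in B_j$,
\item a non-empty set $X_j$ of $k$-embeddings of the residue field of $B_j$ in $\R$.
\end{itemize}
Let $B_j^+$ be the group of elements whose residue is positive under all embeddings in $X_j$. On the group $T\times\prod_jB_j^+$ define
$$(\tau,a)+(\tau',a')=\Big(\tau'',\ \big(t_j^{\pi_j(\tau-\tau'')}a_j+t_j^{\pi_j(\tau'-\tau'')}a'_j\big)_j\Big),\qquad\text{where }\tau''=\tau\wedge\tau'.$$
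\end{definition}

This is the addition \eqref{add} for the gluing datum with $A=\prod_j B_j$, $X=\bigsqcup_j X_j$ and $\alpha(\tau,a)=(t_j^{\pi_j(\tau)}a_j)_j$. So we obtain a $k^+$-parasemifield. The fat points are among those with $T=\Z$ and $s\le1$. We can now prove Theorem \ref{weak}(b).

\begin{theorem}\label{classification}
For a $k^+$-parasemifield $P$ the following are equivalent.
\begin{enumerate}
\item[(i)] $P$ is of finite type over $k^+$.
\item[(ii)] $T(P)$ is a finitely generated group and $\dim_kA(P)<\infty$.
\item[(iii)] $P$ is isomorphic to one of the parasemifields of Definition \ref{list}.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). The $\ell$-group $T$ is finitely generated as a semiring, so Proposition \ref{forest} applies to it. Since $A(k^+)=k$, Theorem \ref{zariski}(ii) shows that $A$ has finitely many primes, with residue fields finite over $k$. Thus $A$ is the product of its localizations $A_\p$, and their maximal ideals consist of nilpotent elements. It suffices to show that these maximal ideals are finitely generated.

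By Lemma \ref{units}(ii) we have $\p=\ker\sigma$ with $\sigma\in X$. We use the notation \eqref{notation} for a tuple $\xi$ of generators. Every element of $Q$ is a $k^+$-linear combination of elements $\xi^m$ with $m\in V$. Hence $\psi$ is surjective. Let $\mathfrak n=k[\Lambda]\cap\ker\chi$. Then $E=k[\Lambda]/\mathfrak n$ is the residue field of $A_\p$, and $\chi$ identifies it with a subfield of $\R$. The ring $B=A_\p/\psi(\mathfrak n)A_\p$ is an $E$-algebra generated by the images $z_\gamma$ of the elements $x^\gamma$ with $\gamma\in\Gamma_{>0}$. These images are nilpotent.

Fix $\gamma\in\Gamma_{>0}$ and lift $\psi(x^\gamma)$ to an element $a\in A$. For small $q\in\Q^+$ we have $1-qa\in A^+=U$. Write this element of $P$ as a sum of monomials and pass to $B$. We get a finite sum
$$1-qz_\gamma=c_0+\sum_{\delta>0}c_\delta z_\delta$$
with non-negative coefficients in $E$. Reduction modulo the nilpotent elements gives $c_0=1$. So $qz_\gamma+\sum_{\delta>0} c_\delta z_\delta=0$. Let $\delta_0$ be the least index that occurs here with a positive coefficient; then $\delta_0\le\gamma$. The left-hand side is $z_{\delta_0}$ times a unit. Therefore $z_{\delta_0}=0$, and so $z_\gamma=0$.

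We conclude that $B=E$. Hence the maximal ideal of $A_\p$ is generated by $\psi(\mathfrak n)$, and $\mathfrak n$ is a finitely generated ideal of $k[\Lambda]$.

(ii)$\Rightarrow$(i). The group $P$ is generated by $U$ and finitely many other elements. So it suffices to generate $U=A^+$ as a semiring over $k^+$, and we may assume that $A\neq0$. Let $b_1,\dots,b_d$ be a basis of $A$, and choose $N\in\N$ with $N\pm b_i\in A^+$ for all $i$. There are finitely many $k$-algebra homomorphisms $A\to\R$. For each of them that is not in $X$, choose an element of $A^+$ at which it is negative. Let $C$ be the semiring generated by $0$, $k^+$, the chosen elements and the elements $N\pm b_i$. It satisfies the hypothesis of Theorem \ref{KD}, and the homomorphisms that are non-negative on $C$ are exactly those in $X$. Hence $C=A^+\cup\{0\}$.

(ii)$\Rightarrow$(iii). By Proposition \ref{forest}, $T$ is a forest group. Write $A=\prod_jB_j$, where the $B_j$ are the localizations at the primes $\p_j$. Let $X_j$ be the set of $\sigma\in X$ with kernel $\p_j$; it is non-empty by Lemma \ref{units}(ii). Let $\pi_j:T\to\Gamma_j$ be induced by $\pi_{\p_j}$, and write $\alpha_j=\alpha_{\p_j}$.

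As $T$ is free, $v$ has a homomorphic section $\theta:T\to P$. By Lemma \ref{local}, $\alpha_j\theta$ maps $\ker\pi_j$ into $B_j^+$. Since $\Gamma_j$ is free, this map extends to a homomorphism $\varphi_j:T\to B_j^+$. After dividing $\theta$ by $(\varphi_j)_j:T\to U$, we may assume that $\alpha_j\theta=1$ on $\ker\pi_j$ for all $j$. Then $\alpha_j\theta$ induces a monoid homomorphism $\iota_j:(\Gamma_j)_{\geq0}\to B_j$. It sends positive elements into the maximal ideal, which is nilpotent.

If $\Gamma_j$ has a least positive element $\varepsilon$, put $t_j=\iota_j(\varepsilon)$; otherwise put $t_j=0$. A positive element that is not a multiple of a least positive element is a sum of arbitrarily many positive elements, so $\iota_j$ vanishes on it. Thus $\iota_j(\gamma)=t_j^\gamma$ for all $\gamma\geq 0$. In the coordinates $(\tau,a)\mapsto\theta(\tau)a$, formula \eqref{add} becomes the formula of Definition \ref{list}.

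(iii)$\Rightarrow$(ii). This follows from Theorem \ref{structure}.
\end{proof}

\section{Fat points detect all consequences of a finite system}\label{s5}

We need three facts. The first two are elementary.

\begin{lemma}\label{weight}
Let $\omega$ be a homomorphism from $\Z^n$ to a totally ordered abelian group, and let $S\sub\Z^n$ be finite. Then there is $w\in\Z^n$ such that, for all $m,m'\in S$, we have $w\cdot m\le w\cdot m'$ if and only if $\omega(m)\le\omega(m')$.
\end{lemma}
\begin{proof}
The requirement is a finite system of homogeneous linear equations and strict inequalities with integer coefficients. It has a solution in an ordered $\Q$-vector space. By Fourier--Motzkin elimination it has a solution in $\Q$, and we clear denominators.
\end{proof}

\begin{lemma}\label{minors}
A finite linear system $Mu=c$ over a valuation domain is solvable if and only if $M$ and the augmented matrix $(M|c)$ have the same rank $\rho$ and the least valuation of a $\rho\times\rho$ minor is the same for both.
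\end{lemma}
\begin{proof}
Invertible row operations on $(M|c)$ and invertible column operations on $M$ preserve both solvability and the ideals of minors. Over a valuation domain they bring $M$ to diagonal form, and then the statement is immediate.
\end{proof}

\begin{theorem}[Aschenbrenner \cite{Asch}]\label{bound}
For all $d,r,\delta$ there is a number $\beta$ with the following property. If $\mathcal D$ is a Pr\"ufer domain and $F_0,\dots,F_r\in\mathcal D[y_1,\dots,y_d]$ have degree at most $\delta$, then the module of syzygies of $F_0,\dots,F_r$ is generated by tuples of polynomials of degree at most $\beta$.
\end{theorem}

The next proposition is the key step. It moves a failure of local ideal membership from an arbitrary ordered group to $\Z$.

\begin{proposition}\label{transfer}
Let $\Gamma$ be a totally ordered abelian group. Let $F_0,\dots,F_r$ be polynomials in $y_1,\dots,y_d$ over the monoid algebra $\R[\Gamma_{\geq0}]$, and let $b\in\R^d$. Let $\chi:\R[\Gamma_{\geq0}][y]\to\R$ be the homomorphism that substitutes $b$ for $y$ and takes the constant term. Assume that there is no relation
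$$H_0F_0+\dots+H_rF_r=0\qquad\text{with } H_i\in\R[\Gamma_{\geq0}][y]\text{ and }\chi(H_0)\neq0 .$$
Then there is a finite set $S\sub\Gamma$, containing $0$ and all exponents that occur in the $F_i$, with the following property. Let $w:\Gamma\to\Z$ be a homomorphism that is strictly increasing on $S$, and let $\overline F_i\in\R[t,y]$ be obtained from $F_i$ by the substitution $x^\gamma\mapsto t^{w(\gamma)}$. Then
$$\overline F_0\notin(\overline F_1,\dots,\overline F_r)\,\R[[t,y-b]].$$
\end{proposition}
\begin{proof}
Let $\beta$ be given by Theorem \ref{bound} for $d$, $r$ and the maximal degree of the $F_i$ in $y$. Consider the conditions
\begin{equation}\label{linear}
H_0F_0+\dots+H_rF_r=0,\qquad H_0(b)=1,\qquad\deg H_i\le\beta .
\end{equation}
They form a finite linear system $Mu=c$ for the coefficients of the $H_i$, with entries in $\R[\Gamma_{\geq0}]$.

Let $\mathcal O$ be the localization of $\R[\Gamma_{\geq0}]$ at the elements with non-zero constant term. It is a valuation domain, in which the value of a non-zero element of $\R[\Gamma_{\geq0}]$ is its least exponent. The system \eqref{linear} has no solution over $\mathcal O$, since clearing denominators would give a relation with $\chi(H_0)\ne0$.

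Let $S$ consist of $0$ and all exponents that occur in the $F_i$ or in the minors of $(M|c)$, and let $w$ be strictly increasing on $S$. The substitution maps the entries of $(M|c)$ into $\R[t]$. Distinct exponents in a minor remain distinct. So a non-zero minor with least exponent $\gamma$ becomes a non-zero polynomial of order $w(\gamma)$. Therefore ranks are preserved, and so are all comparisons between the valuations of minors. By Lemma \ref{minors}, the system obtained from \eqref{linear} by the substitution has no solution over $\mathcal D=\R[t]_{(t)}$.

Suppose that $\overline F_0$ belongs to the ideal in the statement. The completion of a Noetherian local ring is faithfully flat, so $\overline F_0$ lies in the ideal generated by $\overline F_1,\dots,\overline F_r$ in $\R[t,y]_{(t,y-b)}$. This gives a syzygy $(H_0,\dots,H_r)$ of $\overline F_0,\dots,\overline F_r$ over $\mathcal D[y]$ for which $H_0(b)$ is a unit of $\mathcal D$. By Theorem \ref{bound}, it is a combination of syzygies of degree at most $\beta$. As $\mathcal D$ is local, one of these also has $H_0(b)$ a unit. Dividing it by this unit, we solve the substituted system, a contradiction.
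\end{proof}

We are now ready to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Leftrightarrow$(b). Clearly (b) implies (a). Conversely, write $\equiv$ for the congruence in (b). Consider fractions $p/q$ of positive polynomials, where $p/q$ and $p'/q'$ are identified if $hpq'\equiv hp'q$ for some positive polynomial $h$. With the usual operations they form a $k^+$-parasemifield, in which $(x_1,\dots,x_n)$ solves \eqref{system}. So (a) implies (b).

(a)$\Rightarrow$(c). This is trivial.

(c)$\Rightarrow$(d). Let $w$ be as in (d). It is a solution of \eqref{system} in $(\Z,\min,+)$, so $\ord_wf=\ord_wg$. Let $I$ be the ideal of $\R[t,y]$ generated by the $f_i^w-g_i^w$, and write $\m_a=(t,y-a)$. Suppose that the membership in (d) fails at $a$. By Krull's intersection theorem, there is $N$ with
\begin{equation}\label{jet}
f^w-g^w\notin I+\m_a^N .
\end{equation}
For fixed $w$ and $N$, condition \eqref{jet} says that a finite linear system, whose entries are polynomials in $a$ over $k$, has no solution. By the Tarski--Seidenberg principle, it holds for some $a$ with positive coordinates in a finite extension $k'\sub\R$ of $k$.

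Let $B$ be the quotient of $k'[t,y]$ by the $f_i^w-g_i^w$ and by $(t,y-a)^N$. By \eqref{jet}, $f^w\neq g^w$ in $B$. In particular $B$ is non-zero, and so it is local with residue field $k'$. In the fat point $W(B,t)$ take $\xi_j=(w_j,y_j)$. Then $p(\xi)=(\ord_wp,\,p^w)$ for every positive polynomial $p$. Hence $\xi$ solves \eqref{system} while $f(\xi)\neq g(\xi)$, contrary to (c).

(d)$\Rightarrow$(a). Assume (d), and let $\xi\in P^n$ be a solution of \eqref{system} with $f(\xi)\neq g(\xi)$. Put $f_0=f$ and $g_0=g$. Let $S_0$ be the union of the supports of all $f_i$ and $g_i$, $0\le i\le r$. For every valuation $\pi$ of $P$ and every positive polynomial $p$, we have
\begin{equation}\label{trop}
\pi(p(\xi))=\min_{m\in\supp p}\pi(\xi^m).
\end{equation}

Suppose first that $v(f(\xi))\neq v(g(\xi))$. Some valuation $\pi$ distinguishes these two elements. Apply Lemma \ref{weight} to $m\mapsto\pi(\xi^m)$ and $S_0$. By \eqref{trop}, the resulting $w$ satisfies $\ord_wf_i=\ord_wg_i$ for $i\geq1$, but $\ord_wf\neq\ord_wg$. This contradicts (d).

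Hence $u=f(\xi)/g(\xi)$ lies in $U$, and $u\ne1$. By Lemma \ref{units}, $\alpha(u)-1$ is non-zero in $A$, and it remains non-zero in $A_\p$ for some $\p=\ker\sigma$ with $\sigma\in X$. We use the notation \eqref{notation} for $\xi$ and $\sigma$.

By \eqref{trop}, for each $i=0,\dots,r$ the function $\omega$ has the same minimum on $\supp f_i$ and on $\supp g_i$. Let it be attained at $m_i\in\supp f_i$, and put
$$F_i=x^{-m_i}(f_i-g_i)\in k[V].$$
Then $\psi(F_i)=0$ for $i\geq1$. On the other hand,
$$\psi(F_0)=\alpha_\p\big(\xi^{-m_0}g(\xi)\big)\cdot(\alpha(u)-1)\neq0,$$
because the first factor is a unit by Lemma \ref{local}. Consequently, there is no relation $\sum_iH_iF_i=0$ in $k[V]$ with $\chi(H_0)\neq0$. There is none in $\R[V]$ either, where $\chi$ is extended $\R$-linearly. Indeed, expanding such a relation in a basis of $\R$ over $k$ gives relations in $k[V]$, and one of them would have $\chi(H_0)\neq0$.

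Let $\eta_1,\dots,\eta_d$ be the monomials given by a basis of $\Lambda$, so that $\R[V]=\R[\Gamma_{\geq0}][\eta^{\pm1}]$. Put $b_j=\chi(\eta_j)>0$. After multiplying the $F_i$ by a monomial in $\eta$, we may assume that they are polynomials in $\eta$. They satisfy the hypothesis of Proposition \ref{transfer}, with $\eta$ in place of $y$. Let $S\sub\Gamma$ be the finite set that it provides.

Apply Lemma \ref{weight} to $\omega$ and to the union of $S_0$, $S$ and the basis of $\Lambda$. The resulting $w\in\Z^n$ vanishes on $\Lambda$, is strictly increasing on $S$, and satisfies
$$\ord_wf_i=\ord_wg_i=w\cdot m_i\qquad(i=0,\dots,r).$$
By Proposition \ref{transfer},
\begin{equation}\label{notin}
\overline F_0\notin(\overline F_1,\dots,\overline F_r)\,\R[[t,\eta-b]].
\end{equation}

Finally, let $\lambda:\Z^n\to\Lambda$ be the projection along $\Gamma$, and let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. Each $x^{\lambda(e_j)}$ is a Laurent monomial in $\eta$, with value $a_j=\chi(x^{\lambda(e_j)})>0$ at $b$. So the assignment $t\mapsto t$, $y_j\mapsto x^{\lambda(e_j)}$ defines a homomorphism
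$$\R[[t,y-a]]\to\R[[t,\eta-b]].$$
It sends $t^{w\cdot(m-m_i)}y^m$ to $t^{w\cdot(m-m_i)}x^{\lambda(m)}$. Hence it sends $f_i^w-g_i^w$ to the product of $\overline F_i$ and a Laurent monomial in $\eta$, which is a unit. Thus condition (d) for these $w$ and $a$ contradicts \eqref{notin}.
\end{proof}

The decision procedure below follows the pattern of McKinsey \cite{McK}.

\begin{proof}[Proof of Corollary \ref{decidable}]
Take $k=\Q$. A finite presentation can be written in the form \eqref{system}, and an equality between two elements can be written as $f=g$. By the implication (c)$\Rightarrow$(a), homomorphisms to fat points separate the elements of the presented parasemifield.

To decide whether $f=g$ follows from \eqref{system}, run two searches in parallel. The first enumerates the polynomials $h$ and the derivations of $hf\equiv hg$. The second enumerates the pairs $(w,N)$ with $\ord_wf_i=\ord_wg_i$ for all $i\geq1$. For each pair it tests whether $\ord_wf\ne\ord_wg$, and it uses Tarski's algorithm to test whether \eqref{jet} holds for some $a\in(\R^+)^n$. By the equivalence of (b) and (d) and by Krull's intersection theorem, exactly one of the searches succeeds.

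A universal sentence is a conjunction of sentences saying that a finite system implies a finite disjunction of equations. Parasemifields are closed under direct products and include the one-element parasemifield. So such a sentence holds in all of them if and only if the system implies one of the equations. This settles the universal theory of parasemifields.

For semifields, in the language $+,\cdot,0,1$, we treat fields and the semifields $P\cup\{0\}$ separately. A universal sentence holds in all fields if and only if it holds in all algebraically closed fields, and this is decidable. For $P\cup\{0\}$ we distinguish cases according to which variables are zero. In each case every term becomes either $0$ or a positive polynomial, which never vanishes on $P$. We are left with finitely many universal sentences about parasemifields.
\end{proof}

We end with three examples showing that the features of Theorem \ref{main} are needed.

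\begin{remark}\label{examples}
(i) \emph{The multiplier $h$.} The equations $1+x_1^2=1$ and $1+x_2^2=1$ imply $1+x_1x_2=1$ in every parasemifield. Indeed, the weights in (d) are those with $w_1,w_2\geq0$, and $t^{w_1+w_2}$ lies in the ideal $(t^{2w_1},t^{2w_2})$. The implication fails in semirings, for instance in the ring $\Q[x_1,x_2]/(x_1^2,x_2^2)$.

(ii) \emph{Nilpotents of every order.} Let $N\geq2$. The equation $1+x^N=1$ has no solution in a non-trivial additively cancellative parasemifield. It implies $1+x^{N-1}=1$ in all additively idempotent parasemifields, and in all fat points $W(B,t)$ with $t^{N-1}=0$. Nevertheless, this implication fails for $x=(1,1)$ in $W(\Q[t]/(t^N),t)$.

(iii) \emph{Finiteness of the system.} Consider the equation $1+x_1=1$ together with $x_2+x_1^N=x_1^N$ for all $N\in\N$. In a fat point they force the first coordinate of $x_1$ to be $0$, hence $B=0$ and $x_1=1$. In the lexicographically ordered group $\Z^2$ they have the solution $x_1=(0,1)$, $x_2=(1,0)$, in which $x_1$ is not the identity.
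\end{remark}

\end{document}
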